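\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[linesnumbered,boxruled,lined,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\run}{\mathsf{run}}
\newcommand{\vi}{\mathsf{vi}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ppm}{\textnormal{PPM}}
\newcommand{\cc}[1]{\textnormal{\textsf{#1}}}
\newcommand{\atom}[2]{\langle #1\mapsto #2\rangle}

\title{Tight Bounds for Permutation Pattern Matching Based on Alternating Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
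\maketitle

\begin{abstract}
\textsc{Permutation Pattern Matching} is the problem of deciding whether an $n$-permutation $T$ has a subsequence ordered like a given $k$-permutation $P$. Bruner and Lackner solved it in time $\bigO(1.79^{r}\cdot n\cdot k)$, where $r$ is the number of alternating runs of $T$. We solve it in time $\bigO(r^2\varphi^{r}\cdot k+n)$, where $\varphi=1.618\ldots$ is the golden ratio. We prove that this base is optimal, unless the satisfiability of arbitrary Boolean formulas can be decided exponentially faster than by exhaustive search. Under standard assumptions, the same reduction excludes a polynomial kernel and a runtime subexponential in $r$. In terms of $n$ alone, we improve the bound $\bigO(1.415^n)$ to $\bigO(1.35^n)$. We also strengthen the bound that follows from the recently announced subexponential algorithms for \#3SAT.
\end{abstract}

\section{Introduction}

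Permutation patterns entered computer science with Knuth's analysis of sorting by a stack~\cite{Knuth1} and have since become a subject of their own. A permutation $T$ contains a permutation $P$ as a pattern if some subsequence of $T$ has the same relative order as $P$. For instance, $628415973$ contains $3142$ because of the subsequence $4153$. The map $\{3\mapsto4,1\mapsto1,4\mapsto5,2\mapsto3\}$ is then called a matching. We study the following problem, together with its counting version \#\ppm.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textsc{Permutation Pattern Matching} (\ppm)\smallskip\\
\begin{tabular}{rp{0.7\textwidth}}
\textit{Instance:} & An $n$-permutation $T$, the text, and a $k$-permutation $P$, the pattern, where $k\le n$.\\
\textit{Question:} & Does $T$ contain $P$?
\end{tabular}}}
\end{center}

The problem is \cc{NP}-complete~\cite{BBL}. Bruner and Lackner~\cite{BL} measured a text by its number $\run(T)$ of alternating runs, that is, of maximal rising or falling stretches. Their main theorem is that \ppm{} can be solved in time $\bigO(1.79^{\run(T)}\cdot n\cdot k)$. The resulting bound in terms of $n$ has been improved several times. To our knowledge, the bound in terms of $\run(T)$ has not, and no limit on its base was known. We show that the right base is the golden ratio $\varphi=(1+\sqrt5)/2$.

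\paragraph*{Contributions.}
\begin{itemize}
\item We solve \ppm{} in time $\bigO(\run(T)^2\varphi^{\run(T)}\cdot k+n)$, which is $\bigO(1.6181^{\run(T)}\cdot k+n)$. Matchings can be counted with the same base (Theorem~\ref{thm:main}).
\item We reduce the satisfiability of an arbitrary Boolean formula with $N$ variables to a \ppm{} instance with $\varphi^{\run(T)}=\bigO(N2^N)$. Hence any base below $\varphi$ gives a base below $2$ for formula satisfiability (Theorem~\ref{thm:lower}).
\item It follows that \ppm{} has no $2^{o(\run(T))}n^{\bigO(1)}$ algorithm unless $\cc{FPT}=\cc{W[SAT]}$, and no kernel of size polynomial in $\run(T)$ unless $\cc{NP}\subseteq\cc{coNP/poly}$ (Corollary~\ref{cor:lower}). The latter answers a question from~\cite{BL}. For the parameter $\run(P)$ we raise the \cc{W[1]}-hardness shown in~\cite{BL} to \cc{W[SAT]}-hardness (Theorem~\ref{thm:wsat}).
\item We solve \#\ppm{} in time $\bigO(1.35^n)$, and in time $\bigO(1.39^n)$ with polynomial space (Theorem~\ref{thm:n}).
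\item We show that a $2^{\bigO(N/f(N))}$ algorithm for \#3SAT yields a $2^{\bigO(n\log^2 f(n)/f(n))}$ algorithm for \#\ppm{} (Theorem~\ref{thm:sat}).
\end{itemize}

\paragraph*{Related work.}
Our main algorithm takes two ideas from Bruner and Lackner~\cite{BL}. If the pattern is matched in order of increasing value, then only the V-shaped piece of the text that contains an earlier image matters. Moreover, among otherwise equivalent partial matchings, the one with the smallest last value is best. Bruner and Lackner first guess how the runs of $P$ are spread over $T$, and they multiply the largest number of guesses by the largest table size. We use a single table whose indices are counted by a Fibonacci number. Our lower bound shows that indices of this kind can carry arbitrary truth assignments with almost no waste.

In terms of $n$, Berendsohn, Kozma and Marx~\cite{BKM} obtained $\bigO(1.6181^n)$, and Gawrychowski and Rzepecki~\cite{GR} obtained $\bigO(1.415^n)$. Both algorithms count matchings in polynomial space. In 2026, subexponential algorithms for \#3SAT were announced, which would refute the Exponential Time Hypothesis; see~\cite{OpenAI} and the account in~\cite{AfterETH}. Kozma~\cite{Kozma} showed that time $2^{\bigO(N/f(N))}$ for \#3SAT gives time $2^{\bigO(n\sqrt{\log f(n)/f(n)})}$ for \#\ppm. None of these results gives a bound in terms of $\run(T)$, which may be far smaller than $n$.

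For the parameter $k$, \ppm{} is fixed-parameter tractable by a theorem of Guillemot and Marx~\cite{GM}. Bliznets, Cygan, Komosa and Mach~\cite{BCKM} ruled out a polynomial kernel for that parameter unless $\cc{NP}\subseteq\cc{coNP/poly}$. The bound $n^{k/4+o(k)}$ of~\cite{BKM} was recently improved by Gaspers~\cite{Gaspers}.

Formula satisfiability was used as a source of hardness for string problems by Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW} and by Abboud and Bringmann~\cite{AB}. Our gate gadgets are in the spirit of the latter paper. We also repeat a construction until one copy must be free of changes, a device due to Lokshtanov, Marx and Saurabh~\cite{LMS}.

\paragraph*{Organization of the paper.}
Section~\ref{sec:prel} fixes terminology and lists the results we quote. Section~\ref{sec:alg} presents the algorithm, followed by its correctness proof and runtime analysis. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:n} treats the parameter $n$. Section~\ref{sec:future} lists open problems.

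\section{Preliminaries}\label{sec:prel}

\subsection{Permutations}

We write $[m]=\{1,\dots,m\}$ and $[x,y]=\{x,\dots,y\}$. An $m$-permutation $\pi$ is viewed as the sequence $\pi(1),\dots,\pi(m)$ of its \emph{elements}, and $x\prec_\pi y$ means that the element $x$ is to the left of the element $y$. A \emph{matching} of $P$ into $T$ is a strictly increasing map $M\colon[k]\to[n]$ such that $x\prec_P y$ implies $M(x)\prec_T M(y)$. We assume $n\ge2$.

Every pair of adjacent elements of $\pi$ is an ascent or a descent. The number $\run(\pi)$ of \emph{alternating runs} is the number of maximal groups of consecutive ascents or consecutive descents.

Cut $T$ after every element that has two neighbors and is larger than both. We call the pieces \emph{vales}, following~\cite{BL}. A vale first decreases and then increases, where either part may be missing. Its smallest element is its \emph{bottom}. Let $m$ be the number of vales and let $z_1,\dots,z_m$ be their bottoms from left to right. We write $\vi(x)=j$ if $x$ lies in the $j$-th vale. The text changes direction $\run(T)-1$ times and is cut at every second change, so
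\begin{equation}\label{eq:vales}
2m\le\run(T)+2.
\end{equation}

\begin{example}
Our running example is $T_{ex}=628415973$ and $P_{ex}=3142$. The text has five alternating runs. Its vales are $628$, $4159$ and $73$, with bottoms $2$, $1$ and $3$.
\end{example}

\subsection{Parameterized complexity and satisfiability}

We use the terminology of~\cite{FG}. A \emph{polynomial kernel} is a polynomial-time algorithm that turns an instance into an equivalent one of size polynomial in the parameter. A \emph{formula} is built from variables with $\neg$ and binary $\wedge$ and $\vee$; constants can be written as $x\vee\neg x$ and $x\wedge\neg x$. The class $\cc{W[SAT]}\supseteq\cc{W[1]}$ has the following complete problem: given a formula and a parameter $p$, is there a satisfying assignment with exactly $p$ true variables? We quote four results.
\begin{enumerate}[label=(R\arabic*)]
\item\label{r:spira} A formula of size $s$ can be converted in polynomial time into an equivalent formula of depth $\bigO(\log s)$ in which only variables are negated~\cite{Spira}.
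\item\label{r:add} The sum of $N$ numbers of $N$ bits each is computed by a circuit of fan-in two and depth $\bigO(\log N)$. Thus formulas for the bits of the sum can be constructed in time polynomial in $N$; see~\cite[Chapter~1]{Vollmer}.
\item\label{r:adf} If the satisfiability of formulas with $N$ variables and size $s$ can be decided in time $2^{o(N)}s^{\bigO(1)}$, then $\cc{FPT}=\cc{W[SAT]}$; see~\cite{ADF} and \cite[Chapter~16]{FG}. Here and in Corollary~\ref{cor:lower}, $o(\cdot)$ is meant with a computable rate of convergence.
\item\label{r:fs} If formulas with $N$ variables can be mapped in polynomial time to strings of length $N^{\bigO(1)}$ that determine their satisfiability, then $\cc{NP}\subseteq\cc{coNP/poly}$~\cite{FS}.
\end{enumerate}
The optimality of our base rests on the following assumption.

\begin{hypothesis}\label{hyp}
There is no $\varepsilon>0$ for which the satisfiability of formulas with $N$ variables and size $s$ can be decided in time $(2-\varepsilon)^Ns^{\bigO(1)}$.
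\end{hypothesis}

Assumptions of this kind are discussed in~\cite{AHVW,Lampis}. If the hypothesis fails, then $\cc{E}^{\cc{NP}}$ has no formulas of size $2^{o(N)}$~\cite{AHVW}. The algorithms announced in 2026 concern conjunctive normal forms of bounded width. As far as we know, they leave both Hypothesis~\ref{hyp} and $\cc{FPT}\ne\cc{W[SAT]}$ open.

\paragraph*{Notation.}
The letters $\kappa$ and $\nu$ denote elements of $P$ and $T$, respectively. For words $U$ and $W$, we write $U\sqsubseteq W$ if $U$ is a (not necessarily contiguous) subsequence of $W$. As in~\cite{BL}, runtimes refer to the unit-cost random access machine.

\section{The basin algorithm}\label{sec:alg}

The algorithm matches the elements $1,2,\dots,k$ in this order. At any moment the matched elements form some contiguous pieces of $P$, which we call basins. For each basin we remember only the interval of vales spanned by its image. These intervals are disjoint, and this leaves at most $\varphi^{2m}$ possibilities.

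\begin{theorem}\label{thm:main}
Let $r=\run(T)$. The basin algorithm solves \ppm{} in time $\bigO(r^2\varphi^r\cdot k+n)$. The number of matchings can be computed with $\bigO(r\varphi^r\cdot n\cdot k)$ operations on integers of $\bigO(n)$ bits.
\end{theorem}

\subsection{Basins and states}

\begin{definition}
Let $\kappa\in[0,k]$. A \emph{$\kappa$-basin} is a maximal nonempty contiguous subsequence of $P$ whose elements are at most $\kappa$. Let $E_\kappa$ be the set of elements that are first or last in a $\kappa$-basin. A \emph{$\kappa$-state} is a map $S\colon E_\kappa\to[m]$ such that $x\prec_P y$ implies $S(x)\le S(y)$, with strict inequality if $x$ and $y$ lie in different $\kappa$-basins.
\end{definition}

A basin with first element $x$ and last element $y$ is thus assigned the interval $[S(x),S(y)]$. A state is determined by the list of these intervals, which are disjoint and ordered from left to right. The only $0$-state is the empty map $\emptyset$. The next two lemmas, proved in Section~\ref{sec:correct}, explain why states hold the right information.

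\begin{lemma}\label{lem:state}
If $M$ is a matching and $\kappa\in[0,k]$, then the map $x\mapsto\vi(M(x))$ on $E_\kappa$ is a $\kappa$-state.
\end{lemma}

\begin{lemma}\label{lem:bottom}
Let $x<\nu$ be elements of $T$. Then $x$ and $z_{\vi(x)}$ are both to the left of $\nu$ or both to the right of $\nu$.
\end{lemma}

\subsection{Algorithm description}

For $\kappa\in[k]$, let $\lft(\kappa)$ and $\rgt(\kappa)$ be the nearest smaller elements to the left and to the right of $\kappa$ in $P$. Conditions that mention one of them are ignored if it does not exist. The right neighbor of $\lft(\kappa)$ and the left neighbor of $\rgt(\kappa)$ are at least $\kappa$, so $\lft(\kappa),\rgt(\kappa)\in E_{\kappa-1}$. An element $x<\kappa$ at the end of a $\kappa$-basin is also at the end of a $(\kappa-1)$-basin, so $E_\kappa\subseteq E_{\kappa-1}\cup\{\kappa\}$. This justifies the following definition.

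\begin{definition}
Let $S$ be a $(\kappa-1)$-state and $\nu\in[n]$. Let $S+\nu$ be the map obtained by extending $S$ with $\kappa\mapsto\vi(\nu)$ and restricting the result to $E_\kappa$. We say that $\nu$ \emph{fits} $S$ if
\begin{enumerate}[label=\textnormal{(C\arabic*)}]
\item\label{c1} $z_{S(\lft(\kappa))}\prec_T\nu$ and $\nu\prec_T z_{S(\rgt(\kappa))}$, and
\item\label{c2} $S+\nu$ is a $\kappa$-state.
\end{enumerate}
A \emph{trace} of length $\kappa$ is a sequence $\nu_1<\dots<\nu_\kappa$ in which every $\nu_i$ fits $S_{i-1}$, where $S_0=\emptyset$ and $S_i=S_{i-1}+\nu_i$. The trace \emph{ends in} $S_\kappa$.
\end{definition}

\begin{lemma}\label{lem:trace}
A map $M\colon[k]\to[n]$ is a matching if and only if $M(1),\dots,M(k)$ is a trace.
\end{lemma}

Split each vale into at most three \emph{segments}: its bottom, the part left of the bottom, and the part right of it. Two elements of one segment lie in the same vale and have the same position relative to every bottom. Therefore $S+\nu$, and whether $\nu$ fits $S$, depend on $\nu$ only through its segment. Algorithm~\ref{alg} accordingly tries one element per segment. Table entries that have not been set count as $\infty$.

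\begin{algorithm}[ht]
\DontPrintSemicolon
$X_0(\emptyset)\leftarrow0$\;
\For{$\kappa\leftarrow1,\dots,k$}{
 \ForEach{$(\kappa-1)$-state $S$ with $X_{\kappa-1}(S)<\infty$}{
  \ForEach{segment with an element larger than $X_{\kappa-1}(S)$}{
   $\nu\leftarrow$ the smallest such element of the segment\nllabel{line:succ}\;
   \lIf{$\nu$ fits $S$}{$X_\kappa(S+\nu)\leftarrow\min\{X_\kappa(S+\nu),\nu\}$\nllabel{line:update}}
  }
 }
 \lIf{no entry of $X_\kappa$ has been set}{\Return{``no''}}
}
\Return{``yes''}\;
\caption{The Basin Algorithm}\label{alg}
\end{algorithm}

\begin{example}
For $T_{ex}$ and $P_{ex}$ the algorithm produces the following entries. States are written as lists of intervals.
\[
\begin{array}{c|c|l}
\kappa&\text{basins}&S:X_\kappa(S)\\\hline
1&1&[1,1]:2\qquad[2,2]:1\qquad[3,3]:3\\
2&1,\ 2&[1,1][2,2]:4\qquad[1,1][3,3]:3\qquad[2,2][3,3]:3\\
3&31,\ 2&[1,1][2,2]:6\qquad[1,1][3,3]:6\qquad[1,2][3,3]:6\qquad[2,2][3,3]:4\\
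4&3142&[1,2]:8\qquad[1,3]:7\qquad[2,3]:5
\end{array}
\]
The last entries of the four rows form the trace $1,3,4,5$, which is the matching given by the subsequence $4153$.
\end{example}

\subsection{Correctness}\label{sec:correct}

We use one property of vales: an element that lies between two elements of a vale is smaller than the larger of the two.

\begin{proof}[Proof of Lemma~\ref{lem:state}]
If $x\prec_P y$, then $M(x)\prec_T M(y)$ and so $\vi(M(x))\le\vi(M(y))$. If $x$ and $y$ lie in different $\kappa$-basins, some element larger than $\kappa$ lies between them. Its image lies between $M(x)$ and $M(y)$ and is larger than both. Hence $M(x)$ and $M(y)$ lie in different vales.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bottom}]
All elements between $x$ and $z_{\vi(x)}$, including these two, are at most $x$. So $\nu$ is not among them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
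Both properties require $M$ to be strictly increasing, so assume this. Then $M$ is a matching if and only if
\begin{equation}\label{eq:insert}
M(\lft(\kappa))\prec_T M(\kappa)\quad\text{and}\quad M(\kappa)\prec_T M(\rgt(\kappa))\qquad\text{for all }\kappa\in[k].
\end{equation}
Necessity is clear. For sufficiency, suppose by induction that $M$ preserves the left-to-right order on $[\kappa-1]$. An element $x<\kappa$ to the left of $\kappa$ is equal to $\lft(\kappa)$ or to the left of it, and so $M(x)\prec_T M(\kappa)$. Elements to the right of $\kappa$ are symmetric.

Let $S_\kappa$ be the map $x\mapsto\vi(M(x))$ on $E_\kappa$. Then $S_\kappa=S_{\kappa-1}+M(\kappa)$. By Lemma~\ref{lem:bottom}, Condition~\ref{c1} for $S_{\kappa-1}$ and $M(\kappa)$ is equivalent to~\eqref{eq:insert} for $\kappa$. Hence every trace of length $k$ is a matching. Conversely, a matching satisfies~\ref{c1} at each step, and it satisfies~\ref{c2} by Lemma~\ref{lem:state}.
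\end{proof}

\begin{proposition}\label{prop:correct}
Algorithm~\ref{alg} answers ``yes'' if and only if $T$ contains $P$.
\end{proposition}

\begin{proof}
We show by induction that $X_\kappa(S)$ is the smallest last element of a trace of length $\kappa$ that ends in $S$. Here the empty trace has last element $0$. By the induction hypothesis, $\nu$ can be appended to some trace of length $\kappa-1$ ending in $S$ exactly if $\nu$ fits $S$ and $\nu>X_{\kappa-1}(S)$. If $\nu$ has these properties, then so does the smallest element of its segment above $X_{\kappa-1}(S)$, and both lead to the same state. The algorithm tries this element, which proves the claim. Lemma~\ref{lem:trace} completes the proof.
\end{proof}

A matching can be recovered by storing with each entry the state from which it was obtained.

\subsection{Runtime}

\begin{lemma}\label{lem:count}
There are $\binom{m+q}{2q}$ sets of $q$ disjoint nonempty intervals in $[m]$, and
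\[
\varphi^{2m-1}\le\sum_{q=0}^m\binom{m+q}{2q}\le\varphi^{2m}.
\]
\end{lemma}

\begin{proof}
Such a set is a sequence $1\le x_1\le y_1<x_2\le y_2<\dots<x_q\le y_q\le m$. Replacing $x_j$ by $x_j+j-1$ and $y_j$ by $y_j+j$ is a bijection onto the strictly increasing sequences of length $2q$ in $[m+q]$. With $i=m-q$ the sum becomes $\sum_i\binom{2m-i}{i}$, which is the Fibonacci number $F_{2m+1}$. The bounds $\varphi^{j-1}\le F_{j+1}\le\varphi^j$ follow by induction from $F_1=F_2=1$ and $\varphi^2=\varphi+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness is Proposition~\ref{prop:correct}. The inverses of $P$ and $T$, the vales and the segments are computed in time $\bigO(n)$. For each multiple $y$ of $m$ up to $n$ and each segment, we store the smallest element of the segment above $y$. One sweep through $n,n-1,\dots,1$ produces these $\bigO(n)$ entries. Line~\ref{line:succ} then takes time $\bigO(m)$: scan the values up to the next multiple of $m$ and, if none lies in the segment, use the stored entry.

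If there are more than $m$ basins, no state exists and the algorithm stops. So the list of basins, and with it $\lft(\kappa)$ and $\rgt(\kappa)$, can be updated in time $\bigO(m)$ per round. The proof of Lemma~\ref{lem:count} encodes a state as a subset of $[2m]$. We store each table in a binary trie over these subsets, so Line~\ref{line:update} also takes time $\bigO(m)$. Each round handles at most $\varphi^{2m}$ states and $3m$ segments. The total is $\bigO(m^2\varphi^{2m}k+n)$, and~\eqref{eq:vales} gives the first claim.

For counting, let $Y_\kappa(S,\nu)$ be the number of traces of length $\kappa$ that end in $S$ and have last element $\nu$. The only nonzero initial value is $Y_0(\emptyset,0)=1$, and
\[
Y_\kappa(S',\nu)=\sum_{S\,:\ \nu\text{ fits }S,\ S+\nu=S'}\ \ \sum_{\nu'<\nu}Y_{\kappa-1}(S,\nu').
\]
For each $S$ we locate its at most $3m$ successors and distribute its $n$ prefix sums among them. This takes $\bigO(m^2+n)=\bigO(mn)$ operations on numbers not exceeding $2^n$. By Lemma~\ref{lem:trace}, the entries of $Y_k$ add up to the number of matchings.
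\end{proof}

\section{Optimality of the base}\label{sec:lower}

We now show that a text can test an arbitrary formula on the sets of intervals counted in Lemma~\ref{lem:count}, at the price of three additional runs.

\begin{theorem}\label{thm:lower}
Given a formula $\Phi$ with $N$ variables, one can construct in polynomial time permutations $P$ and $T$ with $\varphi^{\run(T)}=\bigO(N2^N)$ such that $T$ contains $P$ if and only if $\Phi$ is satisfiable.
\end{theorem}

\begin{corollary}\label{cor:lower}
\ppm{} has
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item no algorithm with runtime $c^{\run(T)}n^{\bigO(1)}$ for any $1\le c<\varphi$, unless Hypothesis~\ref{hyp} fails;
\item no algorithm with runtime $2^{o(\run(T))}n^{\bigO(1)}$, unless $\cc{FPT}=\cc{W[SAT]}$;
\item no polynomial kernel for the parameter $\run(T)$, unless $\cc{NP}\subseteq\cc{coNP/poly}$.
\end{enumerate}
\end{corollary}

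\begin{proof}
For (a), write $c=\varphi^\gamma$ with $\gamma<1$. Theorem~\ref{thm:lower} then lets us decide satisfiability in time $2^{\gamma N}s^{\bigO(1)}$. Since $\run(T)=\bigO(N)$, parts (b) and (c) follow from~\ref{r:adf} and~\ref{r:fs}.
\end{proof}

\subsection{From words to permutations}

Let $W$ be a word over the alphabet $[b]$. Its $j$-th \emph{column} is the set of indices at which $W$ has the letter $j$. The permutation $\Pi(W)$ lists the columns $1,\dots,b$ one after another, odd columns in decreasing and even columns in increasing order. For example, $\Pi(21321)=52\,14\,3$. We have
\begin{equation}\label{eq:runs}
\run(\Pi(W))\le b.
\end{equation}
To see this, give each adjacent pair within column $j$ the label $j$. Give the pair that leaves column $j$ the label $j$ or $j+1$, choosing the odd number for a descent and the even number for an ascent. The labels lie in $[b]$, increase weakly from left to right, and determine the direction.

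\begin{definition}
A \emph{placement} is a strictly increasing map $G\colon[a]\to[b]$ with $G(i)\equiv i\pmod 2$ for all $i$. For a word $U$ over $[a]$, the word $G(U)$ arises by applying $G$ to every letter.
\end{definition}

A matching need not send a column into a single column. The next lemma uses repetition to force this on part of the pattern.

\begin{lemma}\label{lem:repeat}
Let $a,b\ge2$ be even. Let $U$ be a word over $[a]$ that contains each letter at least twice, and let $W$ be a word over $[b]$ with $d=|W|-|U|\ge0$. Put
\[
U^*=\bigl(U\,(a+1)^{bd+1}\bigr)^b\qquad\text{and}\qquad W^*=\bigl(W\,(b+1)^{bd+1}\bigr)^b,
\]
where exponents denote repetition. Then $T=\Pi(W^*)$ contains $P=\Pi(U^*)$ if and only if $G(U)\sqsubseteq W$ for some placement $G\colon[a]\to[b]$.
\end{lemma}

\begin{proof}
($\Leftarrow$) Extend $G$ by $G(a+1)=b+1$. This is again a placement, and $G(U^*)\sqsubseteq W^*$. An embedding of $G(U^*)$ into $W^*$ is an increasing map that sends column $i$ into column $G(i)$. Since $G$ preserves the order and the direction of columns, this map is a matching.

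($\Rightarrow$) Let $M$ be a matching. We have $n-k=bd$, so $x\le M(x)\le x+bd$ for all $x$. Call the blocks $(a+1)^{bd+1}$ and $(b+1)^{bd+1}$ \emph{separators}. For $i\in[b]$, let the $i$-th separator of $W^*$ occupy the indices $[x_i,x_i+bd]$. The $i$-th separator of $U^*$ occupies $[x_i-id,x_i+(b-i)d]$. Thus $x_i$ lies in the $i$-th separator of $U^*$, and $M(x_i)$ lies in the $i$-th separator of $W^*$.

Let $x$ be an index in a copy of $U$. Then $x<x_b$ and $x\prec_P x_b$, so $M(x)<M(x_b)$ and $M(x)\prec_T M(x_b)$. Column $b+1$ of $T$ is decreasing and contains $M(x_b)$, so it does not contain $M(x)$. Hence $M(x)$ lies in no separator. Since $M$ is increasing, it maps the $i$-th copy of $U$ into the $i$-th copy of $W$ for every $i$.

Read the first $a$ columns of $P$ from left to right. The column number of the image increases weakly and stays in $[b]$, so it changes at no more than $b-1$ adjacent pairs. Therefore one of the $b$ copies of $U$ contains no such pair. The elements of this copy that lie in column $j$ are contiguous in $P$. Hence they are all mapped into one column of $T$, which we call $G(j)$.

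The map $G$ is weakly increasing and satisfies $G(U)\sqsubseteq W$. Since $j$ occurs at least twice in $U$, the columns $j$ and $G(j)$ have the same direction, that is, $G(j)\equiv j\pmod2$. In particular $G(j)\ne G(j+1)$, so $G$ is a placement.
\end{proof}

\subsection{From formulas to words}

For $i\in[a]$ and $j\in[b]$ we introduce a variable $\atom ij$, called an \emph{atom}. A map $G\colon[a]\to[b]$ makes this atom true if and only if $G(i)=j$. Each new letter costs a run, so all gates have to share the two auxiliary letters $1$ and $2$.

\begin{lemma}\label{lem:gates}
Let $a,b\ge2$ and let $\Psi$ be a negation-free formula over the atoms, of depth at most $t$. There are words $U$ over $[a]$ and $W$ over $[b]$, computable in time polynomial in $a+b+7^t$, with the following properties.
\begin{enumerate}[label=\textnormal{(W\arabic*)}]
\item\label{w1} $U$ starts with $1$ and ends with $2$. It contains the letter $i$ at least as often as atoms of the form $\atom ij$ occur in $\Psi$.
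\item\label{w2} $|U|\le|W|$ and $|U|\le3\cdot7^t$, and no letter occurs more than $3\cdot7^t$ times in $W$.
\item\label{w3} A map $G\colon[a]\to[b]$ with $G(1)=1$ and $G(2)=2$ satisfies $\Psi$ if and only if $G(U)\sqsubseteq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the atom $\atom ij$ take $U=1\,i\,2$ and $W=1\,j\,2$. Otherwise $\Psi$ combines two formulas of depth at most $t-1$. Let $(U',W')$ and $(U'',W'')$ be their words, and put
\[
h=3\cdot7^{t-1},\qquad Z=1^{h+1}2^{h+1},\qquad A=(1\,2\cdots b)^h.
\]
Every word over $[b]$ of length at most $h$ is a subsequence of $A$. Define
\[
U=U'ZU''\qquad\text{and}\qquad
W=\begin{cases}W'ZW''&\text{for a conjunction,}\\ W'ZAZW''&\text{for a disjunction.}\end{cases}
\]
Property~\ref{w1} and $|U|\le|W|$ are inherited. We have $|U|\le4h+2$, and each letter occurs at most $5h+2\le7h$ times in $W$. This proves~\ref{w2}.

For~\ref{w3}, note that $G(Z)=Z$. If $G$ satisfies a conjunction, embed the three parts of $G(U)$ into the three parts of $W$. If $G$ satisfies a disjunction, embed $G(U)$ into $W'ZA$ or into $AZW''$.

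Conversely, fix an embedding of $G(U)$ into $W$. We make two observations.
\begin{itemize}
\item If $G(U')\not\sqsubseteq W'$, the last letter of $G(U')$ is placed after $W'$. This letter is a $2$, so it is placed after the prefix $W'1^{h+1}$ of $W$.
\item If $G(U'')\not\sqsubseteq W''$, the first letter of $G(U'')$ is placed before $W''$. This letter is a $1$, so it is placed before the suffix $2^{h+1}W''$ of $W$.
\end{itemize}
For a conjunction, the first case gives $1^{h+1}\sqsubseteq2^{h+1}W''$ and the second gives $2^{h+1}\sqsubseteq W'1^{h+1}$. Each contradicts~\ref{w2} for a subformula, so $G$ satisfies both subformulas. For a disjunction, the two cases together give $Z\sqsubseteq2^{h+1}A\,1^{h+1}$. The word $A$ contains only $h$ ones. So the last $1$ of $Z$ is placed after $A$, where no $2$ is available. This contradiction shows that $G$ satisfies at least one subformula.
\end{proof}

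\begin{proposition}\label{prop:universal}
Let $a,b\ge2$ be even and let $\Psi$ be any formula over the atoms. In time polynomial in $a$, $b$ and the size of $\Psi$, one can construct $P$ and $T$ with $\run(P)\le a+3$ and $\run(T)\le b+3$ such that $T$ contains $P$ if and only if some placement $[a]\to[b]$ satisfies $\Psi$.
\end{proposition}

\begin{proof}
Apply~\ref{r:spira} and replace each negated atom $\neg\atom ij$ by $\bigvee_{j'\ne j}\atom i{j'}$. Take the conjunction with $\bigwedge_i\bigvee_j\atom ij$, which every map satisfies. With balanced trees for these operations, we obtain a negation-free formula of logarithmic depth $t$. Finally, replace each $\atom ij$ by $\atom{i+2}{j+2}$. Under this shift, placements $[a]\to[b]$ correspond to the placements $[a+2]\to[b+2]$ that fix $1$ and $2$.

Let $U$ and $W$ be the words of Lemma~\ref{lem:gates} for the new formula. They have polynomial length. By~\ref{w1} and the added conjunct, each letter of $[3,a+2]$ occurs at least twice in $U$. So do $1$ and $2$, because $U$ contains a block $Z$. Put $h=3\cdot7^t$, $\hat U=2^{h+1}U$ and $\hat W=2^{h+1}W$.

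Let $G\colon[a+2]\to[b+2]$ be a placement with $G(\hat U)\sqsubseteq\hat W$. The letter $G(2)$ occurs more than $h$ times in $\hat W$, so $G(2)=2$ and hence $G(1)=1$. For placements that fix $1$ and $2$, the common prefix can be cancelled: $G(\hat U)\sqsubseteq\hat W$ if and only if $G(U)\sqsubseteq W$. Now apply Lemma~\ref{lem:repeat} to $\hat U$ and $\hat W$. The equivalence follows from~\ref{w3}, and the bounds on the runs follow from~\eqref{eq:runs}.
\end{proof}

\subsection{Encoding truth assignments}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m$ be the smallest integer such that $\binom{m+q}{2q}\ge2^N$ for some $q$, and fix such a $q$. As $N\ge1$, we have $1\le q<m$. Minimality and Lemma~\ref{lem:count}, applied to $m-1$, give $\varphi^{2m-3}<m2^N$. Hence $m=\bigO(N)$ and $\varphi^{2m+3}=\bigO(N2^N)$.

For a placement $G\colon[2q]\to[2m]$ put $c_i=(G(i)+i)/2$. This is a bijection from placements to integer sequences $1\le c_1<\dots<c_{2q}\le m+q$. By the combinatorial number system~\cite[Section~7.2.1.3]{Knuth4}, the number
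\[
R(G)=\sum_{i=1}^{2q}\binom{c_i-1}{i}
\]
takes each of the values $0,\dots,\binom{m+q}{2q}-1$. So every string of $N$ bits appears as the $N$ lowest bits of $R(G)$ for some placement $G$.

The $i$-th summand depends only on $G(i)$, so each of its $N$ lowest bits is a (possibly empty) disjunction of atoms $\atom ij$. By~\ref{r:add} we can construct in polynomial time formulas over the atoms for the $N$ lowest bits of $R(G)$. Substitute them for the variables of $\Phi$. The resulting formula is satisfied by some placement if and only if $\Phi$ is satisfiable. Proposition~\ref{prop:universal} turns it into a \ppm{} instance with $\run(T)\le2m+3$.
\end{proof}

\subsection{The parameter $\run(P)$}

\begin{theorem}\label{thm:wsat}
\ppm{} parameterized by $\run(P)$ is \cc{W[SAT]}-hard.
\end{theorem}

\begin{proof}
Let $\Phi$ have $N$ variables, of which exactly $p\in[N]$ are to be true. Put $a=2p$ and $b=2N$, and replace the $j$-th variable by $\bigvee_{i\in[p]}\atom{2i}{2j}$. A placement sends the $p$ even letters to distinct even letters, so it makes exactly $p$ variables true. Every choice $j_1<\dots<j_p$ of variables arises in this way, from $G(2i-1)=2j_i-1$ and $G(2i)=2j_i$. Proposition~\ref{prop:universal} gives an equivalent instance with $\run(P)\le2p+3$.
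\end{proof}

\section{The parameter $n$}\label{sec:n}

The texts of Section~\ref{sec:lower} have very long runs, so they do not limit algorithms measured by $n$ alone. This section improves both known bounds of that kind.

\subsection{An unconditional bound}

\begin{theorem}\label{thm:n}
\#\ppm{} can be solved in time $\bigO(1.35^n)$. It can also be solved in time $\bigO(1.39^n)$ and polynomial space.
\end{theorem}

Gawrychowski and Rzepecki~\cite{GR} guess the position of every second pattern element up to its last bit. We use the same guesses, but never hold all of them at once.

\begin{proof}
For a strictly increasing map $M\colon[k]\to[n]$, let $p_i$ be the position of $M(P(i))$ in $T$. These positions are distinct, so $M$ is a matching if and only if $p_1\le\dots\le p_k$. Put $K=\lfloor k/2\rfloor$ and $H=\lfloor n/2\rfloor$. For $\bar s\in[H]^K$ consider the inequalities
\begin{equation}\label{eq:slots}
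p_{2i-1}\le2s_i\le p_{2i}\le2s_i+1\le p_{2i+1}\qquad(i\in[K]),
\end{equation}
where the last one is dropped if $2i=k$. They imply that $M$ is a matching. Conversely, a matching satisfies them for exactly one $\bar s$, namely $s_i=\lfloor p_{2i}/2\rfloor$, and this $\bar s$ is strictly increasing. For fixed $\bar s$, each inequality restricts a single value of $M$.

\emph{Bands.} Let $\ell=\lceil\sqrt n\rceil$. Cut the set $[k]$ of values of $P$ into at most $\ell$ intervals of length at most $\ell$, called \emph{bands}. Prescribe increasing images for the largest elements of the bands. We sum over the at most $n^\ell=2^{o(n)}$ ways of doing so.

For a band $I$, let $C_I(\bar s)$ be the number of strictly increasing maps $I\to[n]$ that send $\max I$ to its prescribed image, stay above the prescribed image for the preceding band, and obey the inequalities~\eqref{eq:slots} that concern elements of $I$. This number is computed in polynomial time by going through $I$ in increasing order and counting partial maps by their last value. The number of matchings with the prescribed images is
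\begin{equation}\label{eq:sum}
\sum_{\bar s\in[H]^K}\ \prod_I C_I(\bar s).
\end{equation}
Say that $i\in[K]$ \emph{touches} $I$ if $I$ contains one of $P(2i-1)$, $P(2i)$, $P(2i+1)$. Then $C_I$ depends only on the coordinates that touch $I$. Each coordinate touches at most three bands, and each band is touched by at most $2\ell$ coordinates.

\emph{Ordering the bands.} Give each band an independent, uniformly random label in $[\ell]$. Let $B_j$ consist of the coordinates that touch a band with label at most $j$ and a band with label at least $j$. A coordinate lies outside $B_j$ with probability at least
\[
\Bigl(\frac{j-1}{\ell}\Bigr)^3+\Bigl(\frac{\ell-j}{\ell}\Bigr)^3\ge\frac14\Bigl(1-\frac1\ell\Bigr)^3.
\]
Changing one label changes $|B_j|$ by at most $2\ell$. By the bounded differences inequality~\cite{McDiarmid}, $|B_j|$ exceeds its mean by $n^{4/5}$ with probability at most $\exp(-n^{8/5}/(2\ell^3))=o(1/\ell)$. So some labeling has $|B_j|\le\frac34K+o(n)$ for all $j$. We find one by trying all $2^{o(n)}$ labelings.

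\emph{Evaluating the sum.} Call a vector on $B\subseteq[K]$ \emph{extendable} if it is the restriction of a strictly increasing vector in $[H]^K$. For a vector $\bar s$ on $B_j$, let $A_j(\bar s)$ be the product of the $C_I(\bar s)$ over the bands with label $j$ if $\bar s$ is extendable, and $0$ otherwise. Only strictly increasing vectors contribute to~\eqref{eq:sum}, so it equals $\sum_{\bar s}\prod_jA_j(\bar s|_{B_j})$. Put $D_1=A_1$ and
\[
D_j(\bar s)=A_j(\bar s)\sum_{\bar s'}D_{j-1}(\bar s'),
\]
where $\bar s'$ ranges over the vectors on $B_{j-1}$ that agree with $\bar s$ on $B_{j-1}\cap B_j$. Every coordinate belongs to a nonempty range of consecutive sets $B_j$. Therefore the entries of $D_\ell$ add up to~\eqref{eq:sum}. We store only extendable vectors and form each inner sum once. Up to a polynomial factor, the time is the largest number of extendable vectors on a set $B_j$.

Given an extendable vector on $B$, subtract $|[i]\setminus B|$ from each $s_i$. This maps it injectively to a strictly increasing sequence in $[H-K+|B|]$. Hence, for every $0<x<1$, the number of extendable vectors on $B$ is at most
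\begin{equation}\label{eq:binom}
\binom{H-K+|B|}{|B|}\le x^{-|B|}(1-x)^{-(H-K)}.
\end{equation}
Take $x=0.451$, for which $x^3>(1-x)^4$. For $B=B_j$ the bound is at most $0.549^{-n/2}2^{o(n)}$. Since $0.549^{-1/2}<1.35$, the first claim follows.

\emph{Polynomial space.} Use only the labels $1$ and $2$. A coordinate now lies outside $B_j$ with probability at least $1/8$, so we find a labeling with $|B_1|,|B_2|\le\frac78K+o(n)$. For each extendable vector on $B_1\cap B_2$, sum $A_1$ over its extensions to $B_1$, sum $A_2$ over its extensions to $B_2$, and multiply the two sums. These products add up to~\eqref{eq:sum}. Extendable vectors can be listed by backtracking, so no tables are needed. Apply~\eqref{eq:binom} with $x=0.48$, for which $x^7>(1-x)^8$. The time is $0.52^{-n/2}2^{o(n)}=\bigO(1.39^n)$.
\end{proof}

\subsection{A bound relative to \#3SAT}

\begin{theorem}\label{thm:sat}
Let $f$ be a nondecreasing, polynomial-time computable integer function with $2\le f(N)\le N$ for all large $N$. Suppose that \#3SAT with $N$ variables and $\bigO(N)$ clauses can be solved in time $2^{\bigO(N/f(N))}N^{\bigO(1)}$. Then \#\ppm{} can be solved in time $2^{\bigO(n\log^2f(n)/f(n))}$.
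\end{theorem}

As reported in~\cite{Kozma}, the algorithm announced in~\cite{OpenAI} has $f(N)=\Omega(\sqrt{\log N}/\log\log N)$. We have not verified that algorithm. If it is correct, the exponent for \#\ppm{} drops from Kozma's $\bigO(n\log\log n/(\log n)^{1/4})$ to $\bigO(n(\log\log n)^3/(\log n)^{1/2})$.

The profiles and local counts in the following proof are Kozma's. He spends $\bigO(b)$ gates per element on a table lookup, where $b$ is the block length. We check all elements of a cell together and spend $\bigO(\log^2b)$.

\begin{proof}
Let $b=f(n)$. Cut the positions of $T$ into $\lceil n/b\rceil$ intervals of length at most $b$, the \emph{vertical strips}. Cut the values in the same way into \emph{horizontal strips}. A \emph{cell} consists of the elements common to a vertical and a horizontal strip. The \emph{profile} of a set $Q$ of $k$ elements of $T$ lists how many of them lie in each strip. There are at most $(b+1)^{2\lceil n/b\rceil}$ profiles, and we count the occurrences of $P$ separately for each.

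A profile cuts the positions and values of $P$ into consecutive intervals of the listed lengths. This defines strips and cells of $P$. The \emph{local counts} of an element of $P$ are the number of elements to its left in its vertical strip and the number of smaller elements in its horizontal strip. For an element of $Q$ they are defined in the same way, counting only elements of $Q$.

Let $Q$ have the given profile. The cell and the local counts of an element determine its rank in $Q$, both by position and by value. So $Q$ is an occurrence of $P$ if and only if, in every cell, the left-to-right list of local counts is the same for $Q$ and for $P$. We discard the profile if some cell of $P$ is larger than the corresponding cell of $T$. After that, only the nonempty cells of $T$ need to be tested.

We build a circuit whose $n$ inputs describe $Q$. Counters along the strips check the profile and compute all local counts with $\bigO(n\log b)$ gates. Now number the elements of a cell $1,\dots,c$ from left to right, where $c\le b$. Another counter computes the number $d_i$ of elements before the $i$-th that are not in $Q$. If the $i$-th element is in $Q$, place $i$ receives a record consisting of a bit $1$, the local counts and $d_i$. Otherwise it receives zeros.

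We move the records to the front by a standard compaction network (see, e.g.,~\cite{Goodrich}). In round $t=1,\dots,\lceil\log_2b\rceil$, a record moves $2^{t-1}$ places to the left if the corresponding bit of $d_i$ is set. After round $t$, the record from place $i$ is at place $i-(d_i\bmod2^t)$. For two records from places $i<j$ we have $d_i\le d_j$, and so
\[
(d_j\bmod2^t)-(d_i\bmod2^t)\le d_j-d_i<j-i.
\]
Thus records never collide and keep their order. A round costs $\bigO(\log b)$ gates per place. After the last round the records occupy the first places. We compare their leading bits and local counts with the fixed list for $P$, padded with zeros.

The cells have $n$ places in total, so the circuit has $\bigO(n\log^2b)$ gates of fan-in two. Introduce a variable for each gate, at most four clauses that force its value, and one clause that asserts the output. This gives a 3-CNF with $N$ variables and $\bigO(N)$ clauses, where $n\le N=\bigO(n\log^2b)$. Its satisfying assignments correspond bijectively to the occurrences with the given profile. As $f(N)\ge b$, the total time is
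\[
(b+1)^{2\lceil n/b\rceil}\cdot2^{\bigO(n\log^2b/b)}\cdot n^{\bigO(1)}=2^{\bigO(n\log^2b/b)}.\qedhere
\]
\end{proof}

\section{Research directions}\label{sec:future}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine the base for $\run(T)$ under Hypothesis~\ref{hyp}. Some assumption is needed, since an unconditional lower bound would separate \cc{P} from \cc{NP}. We do not know whether the converse holds, that is, whether any base below $2$ for formula satisfiability gives a base below $\varphi$ for \ppm.

The basin algorithm needs exponential space, and it is open whether the base $\varphi$ can be reached in polynomial space. We also do not know whether the factor $\log^2f(n)$ in Theorem~\ref{thm:sat} can be removed.

\begin{thebibliography}{99}
\small
\bibitem{AB} A. Abboud, K. Bringmann. Tighter connections between Formula-SAT and shaving logs. ICALP 2018, 8:1--8:18.
\bibitem{AHVW} A. Abboud, T. D. Hansen, V. Vassilevska Williams, R. Williams. Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made. STOC 2016. arXiv:1511.06022.
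\bibitem{ADF} K. A. Abrahamson, R. G. Downey, M. R. Fellows. Fixed-parameter tractability and completeness IV: on completeness for W[P] and PSPACE analogues. Ann. Pure Appl. Logic 73 (1995), 235--276.
\bibitem{BKM} B. A. Berendsohn, L. Kozma, D. Marx. Finding and counting permutations via CSPs. Algorithmica 83 (2021), 2552--2577.
\bibitem{BCKM} I. Bliznets, M. Cygan, P. Komosa, L. Mach. Kernelization lower bound for Permutation Pattern Matching. arXiv:1406.1158, 2014.
\bibitem{BBL} P. Bose, J. F. Buss, A. Lubiw. Pattern matching for permutations. Inform. Process. Lett. 65 (1998), 277--283.
\bibitem{BL} M.-L. Bruner, M. Lackner. A fast algorithm for permutation pattern matching based on alternating runs. Algorithmica 75 (2016), 84--117. arXiv:1204.5224.
\bibitem{FG} J. Flum, M. Grohe. \emph{Parameterized Complexity Theory}. Springer, 2006.
\bibitem{FS} L. Fortnow, R. Santhanam. Infeasibility of instance compression and succinct PCPs for NP. J. Comput. System Sci. 77 (2011), 91--106.
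\bibitem{Gaspers} S. Gaspers. Path decompositions of sparse graphs via Gaussian sweeps and faster exponential algorithms. arXiv:2611.05146, 2026.
\bibitem{GR} P. Gawrychowski, M. Rzepecki. Faster exponential algorithm for permutation pattern matching. SOSA 2022, 279--284.
\bibitem{Goodrich} M. T. Goodrich. Data-oblivious external-memory algorithms for the compaction, selection, and sorting of outsourced data. SPAA 2011.
\bibitem{GM} S. Guillemot, D. Marx. Finding small patterns in permutations in linear time. SODA 2014, 82--101.
\bibitem{Knuth1} D. E. Knuth. \emph{The Art of Computer Programming}, Vol.~1. Addison-Wesley, 1968.
\bibitem{Knuth4} D. E. Knuth. \emph{The Art of Computer Programming}, Vol.~4A. Addison-Wesley, 2011.
\bibitem{Kozma} L. Kozma. Faster \#PPM from faster \#3SAT. arXiv:2610.41048, 2026.
\bibitem{AfterETH} M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
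\bibitem{Lampis} M. Lampis. Circuits and backdoors: five shades of the SETH. arXiv:2407.09683, 2024.
\bibitem{LMS} D. Lokshtanov, D. Marx, S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. ACM Trans. Algorithms 14(2), 2018.
\bibitem{McDiarmid} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1989, 148--188.
\bibitem{OpenAI} OpenAI. The exponential time hypothesis is false. Preprint, 2026. Cited as reported in~\cite{Kozma}.
\bibitem{Spira} P. M. Spira. On time-hardware complexity tradeoffs for Boolean functions. Proc. 4th Hawaii International Conference on System Sciences, 1971, 525--527.
\bibitem{Vollmer} H. Vollmer. \emph{Introduction to Circuit Complexity}. Springer, 1999.
\end{thebibliography}

\end{document}
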